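\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cg}{C^*(G)}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Slice maps and coactions]{Slice maps and coactions on Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaliszewski, Quigg, and Robertson
that Cuntz-Pimsner algebras commute with crossed products by coactions.
The original statement needs a correction: we show that it can fail for
nonnormal coactions, and we determine exactly when the canonical map is an
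isomorphism. For normal coactions, and for injective left actions, neither
of the original hypotheses is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Pimsner \cite{Pi} attached a $C^*$-algebra $\OO_X$ to a
$C^*$-correspondence $X$ with injective left action, and Katsura
\cite{Katsura} extended the construction to arbitrary left actions. It is
natural to hope that a crossed product of $\OO_X$ can be computed by first
forming a crossed product of $X$. Hao and Ng \cite{HN} confirmed this for
actions of amenable groups. Our subject is the dual statement, for coactions.

Let $(\sigma,\delta)$ be a coaction of a locally compact group $G$ on a
correspondence $(X,A)$, with left action $\varphi_A$ and Katsura ideal $J_X$.
Kaliszewski, Quigg, and Robertson \cite[Proposition~3.1]{KQR} obtained a
coaction $\zeta$ on $\OO_X$ under the hypothesis
\begin{equation}\label{H1}
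\delta(J_X)(A\otimes\cg)\subset J_X\otimes\cg.
\end{equation}
Their Theorem~4.4 (we follow the arXiv text) asserts that
\begin{equation}\label{iso}
\OO_X\rtimes_\zeta G\cong\OO_{X\rtimes_\sigma G}
\end{equation}
if in addition the canonical pair $(j_X,j_A)$ is Cuntz-Pimsner covariant,
which amounts to
\begin{equation}\label{H2}
j_A(J_X)(A\rtimes_\delta G)\subset J_{X\rtimes_\sigma G}.
\end{equation}
Their proof builds a map using the functoriality theory of \cite{KQRfunctor},
constructs an action of $G$ on $\OO_{X\rtimes_\sigma G}$, and obtains
injectivity by combining gauge-invariant uniqueness with a theorem from
Landstad duality \cite{Quigg}. Kim \cite{Kim} later showed that \eqref{H2} is
redundant, and extended the theory to Hopf $C^*$-algebras. Mariappan and
Sharma \cite{MarSha} treat product systems with injective left actions.

The assertion cannot be proved exactly as stated. The argument in \cite{KQR}
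uses that $j_A$ is injective, that is, that $\delta$ is \emph{normal}, and this
is not among the hypotheses. In Example~\ref{counter} both \eqref{H1} and
\eqref{H2} hold, but the two algebras in \eqref{iso} are not isomorphic. We
prove the following, which covers every case in which the map of \cite{KQR} is
an isomorphism.

\begin{thm*}
Put $N=\ker\varphi_A\cap\ker j_A$.
\begin{enumerate}
\item If $N=0$, then $\zeta$ exists and \eqref{iso} holds canonically, with no
further hypothesis. This applies if $\delta$ is normal, if $G$ is amenable, or
if $\varphi_A$ is injective.
\item Whenever $\zeta$ exists, in particular under \eqref{H1}, the isomorphism
\eqref{iso} holds canonically if and only if
$J_{X\rtimes_\sigma G}(N\otimes1)=0$.
\end{enumerate}
\end{thm*}

The only substantial result used in the proof is the gauge-invariant uniqueness
theorem. In Section~\ref{prelim} we observe that Cuntz-Pimsner covariance can be
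tested one slice at a time, and in Section~\ref{coactions} this produces $\zeta$.
In Section~\ref{crossed products} we apply the same test to the inclusion of
$X\rtimes_\sigma G$ in $\OO_X\rtimes_\zeta G$. The plan of working with this
inclusion is Kim's, and Lemma~\ref{inclusion} is in substance his covariance
criterion \cite[Section~5]{Kim}. What we add is Lemma~\ref{key}, which checks
the criterion directly, using one unitary of the kind familiar from Katayama
duality \cite{Katayama}. Functoriality, the dual action, and Landstad duality
are then unnecessary. Finally, in Section~\ref{apps} we recover the theorem of
Hao and Ng, which is the application given in \cite{KQR}.

\section{Preliminaries}\label{prelim}

Square brackets denote closed linear span, and tensor products are minimal.
Nondegenerate homomorphisms and slice maps are extended to multipliers without
change of notation. As in \cite{KQR}, correspondences are nondegenerate:
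$[A\cdot X]=X$. Throughout we write
\[
I=\ker\varphi_A,\qquad
J_X=\{a\in A:\varphi_A(a)\in\KK(X)\text{ and }aI=0\}.
\]

A Toeplitz representation $(\psi,\pi)$ of $(X,A)$ determines a homomorphism
$\psi^{(1)}$ of $\KK(X)$ onto $[\psi(X)\psi(X)^*]$ with
$\psi^{(1)}(T)\psi(\xi)=\psi(T\xi)$. It is \emph{Cuntz-Pimsner covariant} if
$\pi=\psi^{(1)}\circ\varphi_A$ on $J_X$. The algebra $\OO_X$ is universal for
such representations, and $\psi\times\pi$ denotes the integrated form. The
\emph{gauge-invariant uniqueness theorem} \cite[Theorem~6.4]{Katsura} says that
$\psi\times\pi$ is injective if $\pi$ is injective and its image carries an
action of $\T$ in which each $z$ fixes $\pi(A)$ pointwise and multiplies
$\psi(X)$ by $z$. We write $\tau$ for the gauge action on $\OO_X$ itself.

The universal representation is injective \cite[Section~4]{Katsura}, so we regard
$A$ and $X$ as subsets of $\OO_X$. Then $[\OO_XA]=\OO_X$ and $IX=0$. If $a\in A$
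and $k\in[XX^*]$ satisfy $(a-k)X=0$, then
\begin{equation}\label{basic}
a=k\iff aI=0.
\end{equation}
Indeed, $kI=0$ always holds. Conversely, $\varphi_A(a)$ is the compact operator
corresponding to $k$, so $aI=0$ gives $a\in J_X$, and then $a=k$ by covariance.

For a $C^*$-algebra $D$ and a closed subspace $E\subset\OO_X$, let $E\otimes D$
be the closure of $E\odot D$ in $\OO_X\otimes D$, and put
\[
M_D(E\otimes D)=\{m\in M(\OO_X\otimes D):
m(1\otimes D)\cup(1\otimes D)m\subset E\otimes D\}.
\]
This is a closed subspace with adjoint $M_D(E^*\otimes D)$, and
\[
M_D(E\otimes D)\,M_D(F\otimes D)\subset M_D([EF]\otimes D).
\]
The slice maps $S_\omega=\id\otimes\omega$, for $\omega\in D^*$, are
$\OO_X$-bimodule maps that separate the points of $M(\OO_X\otimes D)$. They take
$M_D(E\otimes D)$ into $E$, because each $\omega$ factors as
$\omega'(\,\cdot\,d)$ with $d\in D$.

The pair $(X\otimes D,A\otimes D)$ is the external tensor product correspondence.
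Suppose $m$ is a multiplier of this correspondence such that $m(1\otimes D)$ and
$(1\otimes D)m$ lie in $X\otimes D$. For an approximate identity $(e_i)$ of $D$,
the net $m(1\otimes e_i)$ converges strictly in $M(\OO_X\otimes D)$, and we identify
$m$ with the limit, which lies in $M_D(X\otimes D)$. This is the usual embedding of
relative multipliers \cite[Appendix~A]{DKQ}. It leaves the products $m(1\otimes d)$
unchanged, and so respects module operations, inner products, slices, and
nondegenerate homomorphisms applied to the factor $D$.

A \emph{coaction} of $G$ on $A$ is an injective nondegenerate homomorphism
$\delta:A\to M(A\otimes\cg)$ such that
\[
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta
\quad\text{and}\quad
[\delta(A)(1\otimes\cg)]=A\otimes\cg,
\]
where $\delta_G(s)=s\otimes s$. With the above identification, a coaction
$(\sigma,\delta)$ on $(X,A)$ in the sense of \cite{KQR} is a Toeplitz
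representation in $M(\OO_X\otimes\cg)$ such that $\delta$ is a coaction on $A$,
\begin{equation}\label{nondeg}
[\sigma(X)(1\otimes\cg)]=[(1\otimes\cg)\sigma(X)]=X\otimes\cg,
\end{equation}
and $\sigma$ satisfies the coaction identity. Writing $f\cdot\xi=S_f(\sigma(\xi))$
for $f\in B(G)=\cg^*$, that identity says $f\cdot(g\cdot\xi)=(fg)\cdot\xi$.

Let $\KK=\KK(L^2(G))$, let $\lambda$ and $\rho$ be the left and right regular
representations, and let $M_f$ be multiplication by $f$ on $L^2(G)$. Put
\[
j_A=(\id\otimes\lambda)\circ\delta,\qquad
j_X=(\id\otimes\lambda)\circ\sigma,\qquad j_G(f)=1\otimes M_f.
\]
The crossed products are
\[
A\rtimes_\delta G=[j_A(A)j_G(C_0(G))],\qquad
X\rtimes_\sigma G=[j_X(X)j_G(C_0(G))].
\]
The first is a $C^*$-algebra and the second is a correspondence over it
\cite[Appendix~A and Proposition~3.9]{EKQR}. The coaction $\delta$ is
\emph{normal} if $j_A$ is injective, which is automatic for amenable $G$.

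Here is the test for covariance that we use throughout.

\begin{lem}\label{slice}
Let $(\psi,\pi)$ be a Toeplitz representation of a correspondence $(Y,B)$ in
$M(\OO_X\otimes D)$. Suppose that $\pi$ is injective, that
$\pi(B)\subset M_D(A\otimes D)$ and $\psi(Y)\subset M_D(X\otimes D)$, and that
$[\psi(Y)(1\otimes D)]=X\otimes D$. Then $(\psi,\pi)$ is Cuntz-Pimsner covariant
if and only if
\[
\pi(J_Y)(I\otimes1)=0,
\]
and in that case $\psi\times\pi$ is injective.
\end{lem}

\begin{proof}
Let $b\in J_Y$ and $k=\psi^{(1)}(\varphi_B(b))\in M_D([XX^*]\otimes D)$. The
difference $\pi(b)-k$ annihilates $\psi(Y)$, hence $X\otimes D$, hence
$X\otimes1$. So for each $\omega\in D^*$ we can apply \eqref{basic} to
$S_\omega(\pi(b))\in A$ and $S_\omega(k)\in[XX^*]$. Since slices separate points,
$\pi(b)=k$ if and only if $\pi(b)(I\otimes1)=0$.

The automorphism $\tau_z\otimes\id$ fixes $\pi(B)$ pointwise and multiplies
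$\psi(Y)$ by $z$, so gauge-invariant uniqueness gives the last statement.
\end{proof}

\section{Coactions on Cuntz-Pimsner algebras}\label{coactions}

Fix a coaction $(\sigma,\delta)$ of $G$ on $(X,A)$, and put $N=I\cap\ker j_A$.
The first result contains \cite[Proposition~3.1]{KQR}; compare the weak
invariance condition of \cite[Section~3]{Kim}.

\begin{prop}\label{exists}
There is a coaction $\zeta$ of $G$ on $\OO_X$ extending $\sigma$ and $\delta$,
necessarily unique, if and only if
\begin{equation}\label{weak}
\delta(J_X)(I\otimes1)=0.
\end{equation}
This condition follows from \eqref{H1}.
\end{prop}

\begin{proof}
By Lemma~\ref{slice}, \eqref{weak} holds exactly when $(\sigma,\delta)$ extends
to a homomorphism $\zeta:\OO_X\to M(\OO_X\otimes\cg)$, and then $\zeta$ is
injective. The equality
\begin{equation}\label{span}
[\zeta(E)(1\otimes\cg)]=E\otimes\cg
\end{equation}
holds for $E=A$, and for $E=X,X^*$ by \eqref{nondeg}. It passes to closed spans
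of products and sums of such subspaces, so it holds for $E=\OO_X$. In particular
$\zeta$ is nondegenerate. The homomorphisms $(\zeta\otimes\id)\circ\zeta$ and
$(\id\otimes\delta_G)\circ\zeta$ agree on each $x\in A\cup X$, because their
slices by $f\otimes g$ are $f\cdot(g\cdot x)$ and $(fg)\cdot x$. Thus $\zeta$ is
a coaction.

Taking adjoints in \eqref{H1} gives
$(A\otimes\cg)\delta(J_X)\subset J_X\otimes\cg$, and \eqref{weak} follows since
$J_XI=0$.
\end{proof}

The next result serves only to dispense with \eqref{H1}. For normal coactions of
discrete groups, there is a related extension theorem for $C^*$-envelopes due to
Brix, Bruce, and Dor-On \cite{BBD}.

\begin{prop}\label{automatic}
If $N=0$, then \eqref{weak} holds.
\end{prop}

\begin{proof}
Let $w_G\in M(C_0(G)\otimes\cg)$ be the unitary $s\mapsto s$, and put
$w=(j_G\otimes\id)(w_G)$. Covariance of the regular representation
\cite[Appendix~A]{EKQR} means that
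\[
(j_A\otimes\id)(\delta(a))=w(j_A(a)\otimes1)w^*\quad\text{for }a\in A.
\]
We have $S_f(w)=j_G(f)$ for $f\in B(G)$, and $B(G)$ is invariant under inversion
of the variable, so $w$ and $w^*$ have the same set of slices.

Let $a\in J_X$ and $c\in I$. Since $\delta(c)\sigma(X)=0$, \eqref{nondeg} shows
that the slices of $\delta(c)$ lie in $I$. Hence $(a\otimes1)\delta(c)=0$, and
applying $j_A\otimes\id$ gives
\[
(j_A(a)\otimes1)\,w\,(j_A(c)\otimes1)=0.
\]
By slicing, the same holds with $w^*$ in place of $w$, and therefore
$(j_A\otimes\id)(\delta(a)(c\otimes1))=0$. So every slice of
$\delta(a)(c\otimes1)$ lies in $I\cap\ker j_A=0$.
\end{proof}

\section{Crossed products}\label{crossed products}

We state the first lemma so that it also applies to actions.

\begin{lem}\label{inclusion}
Let $j:\OO_X\to M(\OO_X\otimes\KK)$ be a homomorphism such that
\begin{equation}\label{jspan}
[j(E)(1\otimes\KK)]=E\otimes\KK\quad\text{for }E=A,X,X^*.
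\end{equation}
Let $R$ be a $C^*$-algebra acting nondegenerately on $L^2(G)$, and put
\[
B=[j(A)(1\otimes R)],\quad Y=[j(X)(1\otimes R)],\quad
C=[j(\OO_X)(1\otimes R)].
\]
Suppose that, with the operations of $M(\OO_X\otimes\KK)$, $B$ and $C$ are
$C^*$-algebras and $Y$ is a $B$-correspondence. Then the inclusion of $(Y,B)$ in
$C$ extends to an isomorphism of $\OO_Y$ onto $C$ if and only if
$J_Y(I\otimes1)=0$.
\end{lem}

\begin{proof}
By \eqref{jspan} and its adjoint, the inclusion satisfies the hypotheses of
Lemma~\ref{slice} with $D=\KK$. So we only need to see that the $C^*$-algebra $P$
generated by $B\cup Y$ is all of $C$. Since $C=[j(\OO_X)B]$, an approximate
identity $(u_i)$ of $B$ is also one for $C$. For $x\in A\cup X\cup X^*$ we have
$Bj(x)B\subset B\cup Y\cup Y^*$, so for $p\in P$,
\[
j(x)p=\lim_l\lim_i\,(u_ij(x)u_l)\,p\in P.
\]
Thus $j(\OO_X)P\subset P$, and $C=[j(\OO_X)B]\subset P$.
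\end{proof}

The second lemma is a fact about coactions on $C^*$-algebras alone. Note that
the slices of an element of $A\rtimes_\delta G\subset M_\KK(A\otimes\KK)$ lie in $A$.

\begin{lem}\label{key}
Let $b\in A\rtimes_\delta G$ and $c\in A$, and suppose that $b\,j_G(f)j_A(c)=0$
for all $f\in C_0(G)$. Then $S_\omega(b)c\in\ker j_A$ for all $\omega\in\KK^*$.
\end{lem}

\begin{proof}
Represent $A$ faithfully and nondegenerately on a Hilbert space. The unitary $U$
on $L^2(G\times G)$ given by $(U\eta)(s,t)=\eta(t,t^{-1}s)$ satisfies
\[
U(\lambda_r\otimes1)U^*=\lambda_r\otimes\lambda_r
\quad\text{and}\quad
U(M_f\otimes1)U^*=1\otimes M_f.
\]
Consequently
\[
(j_A\otimes\id)(y)=(1\otimes U)(y\otimes1)(1\otimes U^*)
\]
holds for $y\in j_A(A)$, by the coaction identity, and for $y\in j_G(C_0(G))$.
It therefore holds for $y=b$, so that
\begin{equation}\label{conj}
(j_A\otimes\id)\bigl(b(c\otimes1)\bigr)
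=(1\otimes U)\,(b\otimes1)(1\otimes U^*)(j_A(c)\otimes1).
\end{equation}

Consider the weak* closed space of operators $T$ on $L^2(G\times G)$ with
\[
(b\otimes1)(1\otimes T)(j_A(c)\otimes1)=0.
\]
Since $1\otimes\rho_s$ commutes with $j_A(c)$, the hypothesis shows that this
space contains $M_f\rho_s\otimes T'$ for all $f\in C_0(G)$, $s\in G$, and
$T'\in B(L^2(G))$. These operators span a $*$-algebra acting irreducibly, so by
the bicommutant theorem the space contains every $T$. Taking $T=U^*$ shows that
\eqref{conj} vanishes, and slicing the last factor by $\omega$ gives
$j_A(S_\omega(b)c)=0$.
\end{proof}

\begin{thm}\label{crossed}
Let $(\sigma,\delta)$ be a coaction of $G$ on a correspondence $(X,A)$, and put
$N=\ker\varphi_A\cap\ker j_A$.
\begin{enumerate}
\item If $N=0$, then $(\sigma,\delta)$ extends to a coaction $\zeta$ on $\OO_X$,
and the inclusion of $(X\rtimes_\sigma G,A\rtimes_\delta G)$ in
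$\OO_X\rtimes_\zeta G$ extends to an isomorphism
\[
\OO_{X\rtimes_\sigma G}\cong\OO_X\rtimes_\zeta G.
\]
\item More generally, whenever $\zeta$ exists, this inclusion extends to an
isomorphism if and only if $J_{X\rtimes_\sigma G}(N\otimes1)=0$.
\end{enumerate}
\end{thm}

\begin{rem}
Under \eqref{H1} and \eqref{H2}, the proof of \cite[Theorem~4.4]{KQR} constructs
a surjection $\OO_X\rtimes_\zeta G\to\OO_{X\rtimes_\sigma G}$ that is the identity
on $X\rtimes_\sigma G$ and $A\rtimes_\delta G$. Part (2) says exactly when it is
injective. Part (1) includes all normal coactions, and both of the cases singled
out in \cite[Corollary~4.6]{KQR}, namely $G$ amenable and $\varphi_A$ injective.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{crossed}]
If $N=0$ then $\zeta$ exists by Propositions~\ref{exists} and~\ref{automatic}, so
we may assume in both parts that it does. Take $j=(\id\otimes\lambda)\circ\zeta$
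and $R=\{M_f:f\in C_0(G)\}$ in Lemma~\ref{inclusion}. Then \eqref{jspan} follows
from \eqref{span}, and
\[
B=A\rtimes_\delta G,\qquad Y=X\rtimes_\sigma G,\qquad C=\OO_X\rtimes_\zeta G.
\]
Thus the isomorphism exists if and only if $J_Y(I\otimes1)=0$.

Let $b\in J_Y$ and $c\in I$. For $f\in C_0(G)$, the element $j_G(f)j_A(c)$ of $B$
annihilates $Y$, because $j_A(c)j_X(X)=0$. So it belongs to $\ker\varphi_B$, and
$b\,j_G(f)j_A(c)=0$ by the definition of $J_Y$. Lemma~\ref{key} now gives
\[
S_\omega(b)c\in I\cap\ker j_A=N\quad\text{for all }\omega\in\KK^*.
\]
If $N=0$, this says that $J_Y(I\otimes1)=0$, which proves (1).

For (2), the condition is necessary since $N\subset I$. If it holds, put
$x=S_\omega(b)c\in N$. As $S_\omega(b)^*$ is a slice of $b^*\in J_Y$, it
annihilates $N$, so $x^*x=c^*S_\omega(b)^*x=0$. Again $J_Y(I\otimes1)=0$.
\end{proof}

We now show that \eqref{H1} and \eqref{H2} do not by themselves imply \eqref{iso}.

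\begin{ex}\label{counter}
Let $G$ be the free group on two generators. Put $A=\cg\oplus C^*_r(G)$ and
$X=C^*_r(G)$, with
\[
(a,b)\cdot\xi=\lambda(a)\xi,\qquad \xi\cdot(a,b)=\xi b,\qquad
\langle\xi,\eta\rangle=(0,\xi^*\eta).
\]
The coactions $s\mapsto s\otimes s$ on $\cg$ and
$\lambda_s\mapsto\lambda_s\otimes s$ on $C^*_r(G)$ give a coaction
$(\sigma,\delta)$ on $(X,A)$. Here $I=\ker\lambda\oplus C^*_r(G)$. The ideal
$\ker\lambda$ is nonzero, and $\cg$ is primitive \cite{Choi}, so $\ker\lambda$
has zero annihilator. Hence $J_X=0$, and \eqref{H1} and \eqref{H2} hold trivially.

Gauge-invariant uniqueness, applied to the representation
\[
(a,b)\mapsto\bigl(a,\diag(\lambda(a),b)\bigr),\qquad \xi\mapsto(0,\xi e_{12}),
\]
gives $\OO_X\cong\cg\oplus M_2(C^*_r(G))$, with $\zeta$ acting entrywise. The
crossed product of each of $\cg$ and $C^*_r(G)$ is spanned by the matrix units
$st^{-1}\otimes e_{s,t}$ for $s,t\in G$, so each is a copy of $\KK$, and
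$\lambda\otimes\id$ identifies the two copies. Therefore
\[
\OO_X\rtimes_\zeta G\cong\KK\oplus M_2(\KK).
\]
On the other hand, $A\rtimes_\delta G=\KK\oplus\KK$ and $X\rtimes_\sigma G=\KK$,
where the first summand acts by left multiplication and the second by right
multiplication. So $J_{X\rtimes_\sigma G}=\KK\oplus0$, the representation
$(a,b)\mapsto\diag(a,b)$, $\xi\mapsto\xi e_{12}$ is Cuntz-Pimsner covariant, and
gauge-invariant uniqueness gives
\[
\OO_{X\rtimes_\sigma G}\cong M_2(\KK).
\]
This algebra is simple, whereas $\OO_X\rtimes_\zeta G$ is not.
\end{ex}

\section{Application}\label{apps}

Let $(\gamma,\alpha)$ be an action of $G$ on $(X,A)$, and let $\beta$ be the
induced action on $\OO_X$ \cite[Lemma~2.6]{HN}. The reduced crossed products
$X\rtimes_{\gamma,r}G$ and $A\rtimes_{\alpha,r}G$ are the closures of $C_c(G,X)$
and $C_c(G,A)$ in $\OO_X\rtimes_{\beta,r}G$. For amenable $G$, full and reduced
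crossed products agree, and the following is \cite[Theorem~2.10]{HN}, reproved as
\cite[Theorem~5.1]{KQR}. The general case is due to Dor-On and Thompson \cite{DT}
and to Mukohara and Suzuki \cite[Section~6]{MukSuz}, whose proof is also short. We
claim no novelty here, and only record that it follows from Lemma~\ref{inclusion}.

\begin{thm}
The inclusion of $(X\rtimes_{\gamma,r}G,A\rtimes_{\alpha,r}G)$ in
$\OO_X\rtimes_{\beta,r}G$ extends to an isomorphism
$\OO_{X\rtimes_{\gamma,r}G}\cong\OO_X\rtimes_{\beta,r}G$.
\end{thm}

\begin{proof}
Let $j(x)\in C_b(G,\OO_X)\subset M(\OO_X\otimes\KK)$ be the function
$s\mapsto\beta_{s^{-1}}(x)$, and let $R=C^*_r(G)$. The spaces $B$, $Y$, $C$ of
Lemma~\ref{inclusion} are then the three reduced crossed products. For a closed
$\beta$-invariant subspace $E$, a partition of unity shows that
$[j(E)(1\otimes C_0(G))]=C_0(G,E)$, whence $[j(E)(1\otimes\KK)]=E\otimes\KK$.
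This applies to $E=A,X,X^*$, and also to $E=I$.

We have $(1\otimes R)j(I)\subset\ker\varphi_B$, so $J_Y(1\otimes R)j(I)=0$. Since
$R$ is nondegenerate, $J_Yj(I)=0$. Hence $J_Y(I\otimes\KK)=0$, and
Lemma~\ref{inclusion} applies.
\end{proof}

\end{document}
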